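\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,cite}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof. }}

\begin{document}

\title{Cycles through four vertices in order:\\ the 6-connected obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a 6-connected graph and let $a,b,c,d\in V(G)$ be distinct. We show that $G$ has no cycle through $a,b,c,d$ in this order if, and only if, after possibly interchanging $b$ and $d$, the graph $G$ can be drawn in a disc with $a,b,d,c$ on the boundary in this order, except for two vortices of adhesion two. One vortex runs from $a$ to $b$ and the other from $c$ to $d$. It follows that a 6-connected graph is 4-ordered unless some set of one or two vertices has exactly six neighbors. This strengthens the theorem of McCarty, Wang and Yu that 7-connected graphs are 4-ordered.
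\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $TK$ stands for a subdivision of the graph $K$. He, Wang and Yu \cite{HWY3,HWY4} proved the Kelmans-Seymour conjecture, that every 5-connected nonplanar graph contains $TK_5$. Haj\'os' conjecture that graphs without $TK_5$ are 4-colorable remains open. A $TK_5$ consists of a $TK_4$ and a fifth vertex joined to its four branch vertices. So these problems lead to the question of when a graph contains a subdivision with four prescribed branch vertices.

Exact answers are known for few patterns. Watkins and Mesner \cite{WM67} settled the case of a cycle through three vertices. Seymour \cite{Se80}, Shiloach \cite{Sh80} and Thomassen \cite{Th80} settled the case of two disjoint paths. The theorem of X.~Yu \cite{Yu03} on three disjoint paths covers a path through four vertices in order. All three results are tools in the proof of the Kelmans-Seymour conjecture. Hayashi and Kawarabayashi \cite{HK23} treated $TK_4^-$ when the roles of the four vertices are not prescribed.

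The next pattern is a cycle through four vertices in a given order. A graph is {\it 4-ordered} if it has such a cycle for every sequence of four distinct vertices. McCarty, Wang and Yu \cite{MWY20} proved that 7-connected graphs are 4-ordered. Ellingham, Plummer and G.~Yu \cite{EPY12} had constructed 6-connected graphs that are not. In this paper, we determine all of the 6-connected exceptions.

We say that $(G,b_1,\ldots,b_n)$ is {\it planar} if $G$ can be drawn without crossings in a closed disc so that $b_1,\ldots,b_n$ lie on the boundary in this cyclic order. Let $u_0,\ldots,u_m$ be distinct vertices of a graph $L$. We call $L$ a {\it 2-vortex along} $u_0\ldots u_m$ if $L$ is the union of subgraphs $L_0,\ldots,L_m$, its {\it bags}, such that
\begin{itemize}
\item $u_i\in V(L_j)$ if, and only if, $i=j$, and
\item $Z_i:=V(L_0\cup\cdots\cup L_{i-1})\cap V(L_i\cup\cdots\cup L_m)$ has at most two vertices, for $1\le i\le m$.
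\end{itemize}
This is a linear version of the vortices of Robertson and Seymour \cite{RS90}.

\begin{theo}\label{main}
Let $G$ be a $6$-connected graph and let $a,b,c,d\in V(G)$ be distinct. Then exactly one of the following holds:
\begin{itemize}
\item[$(i)$] $G$ has a cycle through $a,b,c,d$ in this order.
\item[$(ii)$] After possibly interchanging $b$ and $d$, we have $G=D\cup L\cup L'$, where
\begin{itemize}
\item $L$ is a $2$-vortex along $u_0\ldots u_m$, with $u_0=a$ and $u_m=b$,
\item $L'$ is a $2$-vortex along $v_0\ldots v_n$, with $v_0=c$ and $v_n=d$,
\item $L$ and $L'$ are disjoint, $V(D\cap L)=\{u_0,\ldots,u_m\}$, $V(D\cap L')=\{v_0,\ldots,v_n\}$, and
\item $(D,u_0,\ldots,u_m,v_n,\ldots,v_0)$ is planar.
\end{itemize}
\end{itemize}
\end{theo}

Euler's formula then gives the following, which contains the theorem of \cite{MWY20}.

\begin{cor}\label{degree}
If a $6$-connected graph is not $4$-ordered, then it has a set of one or two vertices with exactly six neighbors. In particular, every $6$-connected graph of minimum degree at least $8$ is $4$-ordered.
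\end{cor}

These results fall short of the problems that motivate them. We neither prove Haj\'os' conjecture nor characterize the graphs without a $TK_4$ on four prescribed vertices.

The remaining sections are arranged in this way. Section 2 states the theorems of Seymour and Yu in the form in which we use them. In Section 3, we find two disjoint thetas, as in \cite{MWY20}, and choose them extremally. In Section 4, we show that the part of $G$ between the thetas is planar. In Section 5, we turn the two other parts into 2-vortices. In Section 6, we show that $(ii)$ excludes $(i)$ and deduce Corollary~\ref{degree}.

\section{Lemmas}

We write $[m]=\{1,\ldots,m\}$. For a path $P$ and $x,y\in V(P)$, the subpath between $x$ and $y$ is $xPy$. Paths are {\it independent} if none contains an internal vertex of another. For $A\subseteq V(G)$, the {\it neighbors} of $A$ are the vertices outside $A$ with a neighbor in $A$; they form the set $N(A)=N_G(A)$. If $H,H'$ are disjoint subgraphs, an {\it $H$-$H'$ path} has one end in each of them and no internal vertex in either. A {\it separation} of $G$ is a pair of subgraphs, its {\it sides}, whose union is $G$. Its {\it cut} is the set of vertices common to both sides.

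Fix vertices $b_1,\ldots,b_n$ of $G$. A nonempty set $A\subseteq V(G)-\{b_1,\ldots,b_n\}$ is {\it small} if $|N(A)|\le3$. It is {\it flat} if $G[A\cup N(A)]$ can be drawn without crossings in a closed disc with $N(A)$ on the boundary. We say that $(G,b_1,\ldots,b_n)$ is {\it 3-planar} if there is a family ${\cal A}$ of pairwise disjoint small sets, with no edges between different members, such that the following holds. If every $A\in{\cal A}$ is deleted and $N(A)$ is made a clique, then the resulting graph can be drawn without crossings in a closed disc, with $b_1,\ldots,b_n$ on the boundary in this cyclic order, so that each $N(A)$ of size three bounds a face.

If $(G,b_1,\ldots,b_n)$ is 3-planar and all small sets are flat, then $(G,b_1,\ldots,b_n)$ is planar. To see this, merge the members of ${\cal A}$ that have the same neighbors, and draw each member in its face, or next to its edge or vertex. Hence the two paths theorem \cite{Se80,Sh80,Th80} can be stated as follows.

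\begin{lem}\label{2path}
Let $s_1,s_2,t_1,t_2$ be distinct vertices of a graph $G$, and suppose $G$ has no two disjoint paths from $s_1,s_2$ to $t_1,t_2$, respectively. Then $(G,s_1,s_2,t_1,t_2)$ is $3$-planar. If all small sets are flat, then it is planar.
\end{lem}

We need some terms for Yu's theorem. A {\it triple} is a set of three vertices, one of which is {\it marked}. Let $K,K'$ be triples in a graph $H$. A {\it linkage} is a set of three disjoint paths from $K$ to $K'$, where trivial paths are allowed. We call $(H,K,K')$ {\it rigid} if it has a linkage, and every linkage includes a path between the two marked vertices. The vertices of $H$ outside $K\cup K'$ are {\it inner}. Graphs $H_1,\ldots,H_r$ form a {\it chain with triples} $K_0,\ldots,K_r$ if $K_{i-1}\cup K_i\subseteq V(H_i)$ for $i\in[r]$, and
$$V(H_1\cup\cdots\cup H_i)\cap V(H_{i+1}\cup\cdots\cup H_r)=K_i\quad\mbox{for } i\in[r-1].$$

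The next lemma is a weaker version of the main theorem of \cite{Yu03}. In the terminology used there, the $H_i$ are the rungs of a ladder. Parts $(ii)$ and $(iii)$ retain only what we need from the seven types of rung.

\begin{lem}\label{yu}
Let $(H,K,K')$ be rigid with $K\ne K'$, and suppose every nonempty set of inner vertices has at least four neighbors. Then $H=J\cup H_1\cup\cdots\cup H_r$, where $H_1,\ldots,H_r$ is a chain with triples $K=K_0,\ldots,K_r=K'$, and the following hold. Here $v_i$ is the marked vertex of $K_i$, and $w_0\ldots w_t$ is the sequence $v_0\ldots v_r$ with consecutive repetitions removed.
\begin{itemize}
\item[$(i)$] $V(J)\cap V(H_1\cup\cdots\cup H_r)=\{w_0,\ldots,w_t\}$, and $(J,w_0,\ldots,w_t)$ is $3$-planar.
\item[$(ii)$] For $i\in[r]$, we have $v_{i-1}=v_i$, or $K_{i-1}-\{v_{i-1}\}=K_i-\{v_i\}$, or $(H_i,K_{i-1},K_i)$ is rigid.
\item[$(iii)$] If $K_{i-1}\cap K_i=\emptyset$, then the graph obtained from $H_i$ by deleting the edges inside $K_{i-1}$ and inside $K_i$ has one of these properties:
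\begin{itemize}
\item[$(a)$] It is $3$-planar with respect to some cyclic order of $K_{i-1}\cup K_i$.
\item[$(b)$] For some vertex $z$, it has a separation with cut contained in $\{v_{i-1},v_i,z\}$, such that two of the four unmarked vertices of $K_{i-1}\cup K_i$ lie in one side and the other two lie in the other side.
\item[$(c)$] It has two separations whose cuts are disjoint and of size at most two. For each of them, three vertices of $K_{i-1}\cup K_i$ lie in one side and the other three lie in the other side.
\end{itemize}
\end{itemize}
\end{lem}

\section{Two thetas}

Throughout Sections 3--5, $G$ is a 6-connected graph with distinct vertices $a,b,c,d$, and $G$ has no cycle through $a,b,c,d$ in this order. An {\it $a$-$b$ theta} is the union of three distinct independent paths between $a$ and $b$, called its {\it rails}.

The two lemmas of this section are essentially contained in \cite[Section 4]{MWY20}, where $G$ is assumed to be 7-connected. We give the proofs under our hypothesis.

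\begin{lem}\label{theta}
After possibly interchanging $b$ and $d$, the graph $G$ contains an $a$-$b$ theta and a $c$-$d$ theta that are disjoint.
\end{lem}

\pf Subdivide once each edge with both ends in $\{a,b,c,d\}$. Then replace each of $a,b,c,d$ by three copies with the same neighbors, and call the result $G^*$.

Let $X\subseteq V(G^*)$ with $|X|\le5$. Delete from $G$ every vertex that is in $X$ or has all three of its copies in $X$, and every edge whose subdividing vertex is in $X$. At most five vertices and edges are deleted, so the remaining graph is connected. It contains at least three of $a,b,c,d$, and hence a path from $\{a,c\}$ to $\{b,d\}$. Thus $X$ does not separate the copies of $a,c$ from the copies of $b,d$.

By Menger's theorem, $G^*$ has six disjoint paths between these two sets of copies. They give six distinct independent paths in $G$ from $\{a,c\}$ to $\{b,d\}$, and each of $a,b,c,d$ is an end of three of them. Suppose $j$ of them join $a$ to $b$. Then $j$ join $c$ to $d$, while $3-j$ join $a$ to $d$ and $3-j$ join $c$ to $b$. If $j\in\{1,2\}$, we obtain a cycle through $a,b,c,d$ in order. So $j\in\{0,3\}$, and the assertion follows. \qed

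\medskip

From now on, $b$ and $d$ are labeled so that these thetas exist.

\begin{lem}\label{rail}
Let $\Theta$ be any $a$-$b$ theta, and let $\Theta'$ be any $c$-$d$ theta disjoint from it. Then one rail of $\Theta$ contains the ends in $\Theta$ of all $\Theta$-$\Theta'$ paths, and at least two of its internal vertices are such ends. The same holds for $\Theta'$.
\end{lem}

\pf First, suppose there are disjoint $\Theta$-$\Theta'$ paths $P,Q$ whose ends in $\Theta$ are internal vertices of different rails. Their ends in $\Theta'$ lie on a cycle formed by two rails of $\Theta'$. This cycle contains disjoint paths from these ends to $\{c,d\}$; say $P$ is extended to $c$ and $Q$ to $d$. In $\Theta$, extend $P$ along its rail to $b$, and extend $Q$ along its rail to $a$. Adding the third rail of each theta, we get a cycle through $a,b,c,d$ in order, a contradiction.

Each theta has at least four vertices, so there are four disjoint $\Theta$-$\Theta'$ paths. Two of them, say $P$ and $Q$, avoid $a$ and $b$. By the above, they end at internal vertices of the same rail $R$. Suppose some $\Theta$-$\Theta'$ path starts at a vertex of $\Theta-R$. Follow it until it first meets $P\cup Q\cup\Theta'$, and then follow $P$ or $Q$ to $\Theta'$ if necessary. The resulting path is disjoint from one of $P,Q$, contrary to the previous paragraph. \qed

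\medskip

For disjoint thetas $\Theta,\Theta'$ as above, let $M$ be the vertex set of the component of $G-V(\Theta)$ containing $\Theta'$. Let $M'$ be the vertex set of the component of $G-V(\Theta')$ containing $\Theta$. As in the usual construction of nonseparating paths (see, for example, \cite[Section 3]{HWY3}), we choose $\Theta$ and $\Theta'$ so that $|M|+|M'|$ is maximum. Replacing $\Theta$ by another $a$-$b$ theta in $G-M$ leaves $M'$ unchanged, and enlarges $M$ if the new theta misses a neighbor of $M$. Hence
\begin{itemize}
\item[(A1)] every $a$-$b$ theta in $G-M$ contains $N(M)$, and every $c$-$d$ theta in $G-M'$ contains $N(M')$.
\end{itemize}
Let $R$ and $R'$ be the rails of $\Theta$ and $\Theta'$ given by Lemma~\ref{rail}, and let $Y_1,Y_2$ be the other two rails of $\Theta$. Then
\begin{itemize}
\item[(A2)] $N(M)\subseteq V(R)$ and $N(M')\subseteq V(R')$.
\end{itemize}
Note that $M\cup M'=V(G)$. Moreover, $M\cap M'$ consists of the vertices of those components of $G-V(\Theta\cup\Theta')$ that have neighbors in both thetas.

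\section{A planar substructure}

Let $F$ be the subgraph of $G$ consisting of $R$, $R'$, the edges between $R$ and $R'$, and the vertices of $M\cap M'$ with all their incident edges. By (A2), $V(F)=V(R\cup R')\cup(M\cap M')$. The following facts are immediate from the definitions.
\begin{itemize}
\item[(A3)] $R$ and $R'$ are induced paths in $F$, both $F-V(R)$ and $F-V(R')$ are connected, and $F$ contains every edge of $G$ between $V(\Theta)$ and $M$ or between $V(\Theta')$ and $M'$.
\end{itemize}

The graph $F$ may have many cuts of size three, so Lemma~\ref{2path} does not directly make it planar. We apply that lemma recursively behind each such cut. A vertex of $R$ that is connected to one of the other two rails serves as the fourth root.

\begin{lem}\label{front}
$F$ can be drawn without crossings in a closed disc so that $a,b,d,c$ lie on the boundary in this cyclic order, and $R$ and $R'$ are arcs of the boundary.
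\end{lem}

\pf We first prove that
\begin{itemize}
\item[(1)] every nonempty set $A\subseteq V(F)-\{a,b,c,d\}$ with $|N_F(A)|\le3$ is flat in $F$.
\end{itemize}
We use induction on $|A|$, and write $F_A:=F[A\cup N_F(A)]$. If $A\subseteq M\cap M'$, then $N_F(A)=N_G(A)$ is a cut in $G$, which is impossible. So by symmetry we may assume that $A$ meets $R$. Then $A$ has at least two neighbors on $R$. It follows that $A$ does not meet $R'$, since it would have two more neighbors there.

If $A\subseteq V(R)$, then $F_A$ consists of a subgraph of $R$ and at most one further vertex. So $F_A$ is outerplanar and $A$ is flat. Hence we may assume that $B:=A-V(R)$ is nonempty. Note that $B\subseteq M\cap M'$. As $F-V(R)$ is connected, $A$ has a neighbor $z$ in $F-V(R)$. Thus $N_F(A)=\{p,q,z\}$, where $p,q\in V(R)$, and $A\cap V(R)$ is the set of internal vertices of $pRq$. We claim that
\begin{itemize}
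\item[(2)] $G-M$ has a path $P$ from some $x\in A\cap V(R)$ to an internal vertex of $Y_1$ or $Y_2$, with no internal vertex in $\Theta$.
\end{itemize}
Since $z$ is not a cut vertex of $G$, the set $B$ has a neighbor on $pRq$. Let $p',q'$ be its first and last neighbors on this path. So $p',q'\in N(M)$. Let $B'$ consist of $B$ and the internal vertices of $p'Rq'$. The graph $G-\{p',q',z\}$ is connected; let $P$ be a shortest path in it from $B'$ to $V(\Theta)-V(p'Rq')$. Then no internal vertex of $P$ lies in $B'\cup V(\Theta)$.

All neighbors of $B$ are in $B'\cup\{p',q',z\}$, so $P$ starts at an internal vertex $x$ of $p'Rq'$. By (A3), all neighbors of $x$ in $M$ are in $B\cup\{z\}$. Hence the second vertex of $P$ is not in $M$, and so $P\subseteq G-M$. If $P$ ends on $R$, then rerouting $R$ along $P$ gives an $a$-$b$ theta in $G-M$ that misses $p'$ or $q'$. This contradicts (A1), and (2) follows.

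\medskip

Next, we show that
\begin{itemize}
\item[(3)] $F_A$ has no disjoint paths $Q_1,Q_2$ from $p,x$ to $q,z$, respectively.
\end{itemize}
For, suppose they exist. Let $R^*$ be obtained from $R$ by replacing $pRq$ with $Q_1$. Then $\Theta^*:=R^*\cup Y_1\cup Y_2$ is an $a$-$b$ theta disjoint from $\Theta'$.

Let $Q_3$ be a shortest path in $F-V(R)$ from $z$ to $R'$. It avoids $A$, because $z$ is the only neighbor of $A$ in $F-V(R)$. So $P\cup Q_2\cup Q_3$ is a $\Theta^*$-$\Theta'$ path that starts at an internal vertex of $Y_1$ or $Y_2$.

On the other hand, $R$ is induced in $F$ and $Q_1$ avoids $x$, so $Q_1$ contains a vertex of $M$. As $G[M]$ is connected, it contains a $\Theta^*$-$\Theta'$ path, and this path starts at an internal vertex of $R^*$. These two paths contradict Lemma~\ref{rail}. This proves (3).

\medskip

Apply Lemma~\ref{2path} to $F_A$ with the roots $p,x,q,z$. Every small set is a subset of $A-\{x\}$, and has the same neighbors in $F_A$ as in $F$. So it is flat by induction. Therefore, by (3), $(F_A,p,x,q,z)$ is planar. This completes the proof of (1).

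\medskip

If $F$ had disjoint paths from $a,b$ to $d,c$, respectively, then these paths, $Y_1$, and a rail of $\Theta'$ other than $R'$ would form a cycle through $a,b,c,d$ in order. Hence $(F,a,b,d,c)$ is planar, by (1) and Lemma~\ref{2path}.

Take a drawing that meets the boundary of the disc only in $a,b,c,d$. By (A3), no vertex or edge of $F$ lies between $R$ and the boundary arc from $a$ to $b$. The same holds for $R'$ and the arc from $c$ to $d$. Cutting off these two regions gives the required drawing. \qed

\section{Finding the vortices}

Let $K,K'$ be triples in a graph $H$, with marked vertices $v,v'$. We call $(H,K,K')$ {\it tame} if $H=J\cup L$, where
\begin{itemize}
\item $L$ is a 2-vortex along a sequence $w_0\ldots w_t$, with $t\ge0$, $w_0=v$ and $w_t=v'$,
\item the first bag of $L$ contains $K$, and the last bag contains $K'$, and
\item $V(J\cap L)=\{w_0,\ldots,w_t\}$, and $(J,w_0,\ldots,w_t)$ is planar.
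\end{itemize}
We refer to $J$ as the {\it planar part}. Tame graphs can be concatenated.

\begin{lem}\label{glue}
Let $H_1,\ldots,H_r$ be a chain with triples $K_0,\ldots,K_r$. Suppose each $(H_i,K_{i-1},K_i)$ is tame, with $2$-vortex $L^i$ and planar part $J^i$. Let $u_0\ldots u_m$ be the concatenation of the sequences of $L^1,\ldots,L^r$, with consecutive repetitions removed. Then
\begin{itemize}
\item[$(i)$] $L^1\cup\cdots\cup L^r$ is a $2$-vortex along $u_0\ldots u_m$, with $K_0$ in its first bag and $K_r$ in its last bag.
\item[$(ii)$] Let $w_0,\ldots,w_t$ be the distinct marked vertices of $K_0,\ldots,K_r$, in order. Let $J$ be a graph that meets the chain exactly in these vertices, and suppose $(J,w_0,\ldots,w_t,z_1,\ldots,z_p)$ is planar, where $p\ge0$. Then $(J\cup J^1\cup\cdots\cup J^r,u_0,\ldots,u_m,z_1,\ldots,z_p)$ is planar.
\end{itemize}
\end{lem}

\pf For $i\in[r-1]$, merge the last bag of $L^i$ with the first bag of $L^{i+1}$. Both bags contain $K_i$. So the marked vertex of $K_i$ is the only vertex of $K_i$ in either sequence, and each $u_j$ lies in exactly one of the new bags.

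Now split the new sequence of bags between two consecutive bags of $L^i$. Earlier members of the chain meet $H_i\cup\cdots\cup H_r$ only in $K_{i-1}$, which lies in the first bag of $L^i$. Later members meet $H_1\cup\cdots\cup H_i$ only in $K_i$, which lies in the last bag. So the two parts share just the vertices that they share within $L^i$. This proves $(i)$.

For $(ii)$, attach the disc containing $J^i$ to the disc containing $J$, along the boundary arc between the marked vertices of $K_{i-1}$ and $K_i$. \qed

\begin{lem}\label{tame}
Let $(H,K,K')$ be rigid with $K\neq K'$, and suppose every nonempty set of inner vertices has at least six neighbors. Then $(H,K,K')$ is tame.
\end{lem}

\pf Apply Lemma~\ref{yu}. There is no small set in $J$, so $(J,w_0,\ldots,w_t)$ is planar. By Lemma~\ref{glue}, it suffices to show that each $(H_i,K_{i-1},K_i)$ is tame.

Let $X$ be the set of inner vertices of $H_i$. These are inner vertices of $H$, and all their neighbors lie in $H_i$. So every nonempty subset of $X$ has at least six neighbors in $H_i$. We claim that
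\begin{itemize}
\item[(1)] $|X|\le1$.
\end{itemize}
Assume $X\ne\emptyset$. Then $K_{i-1}\cap K_i=\emptyset$, and $(iii)$ of Lemma~\ref{yu} applies. In case $(b)$, the vertices of $X-\{z\}$ in either side have at most five neighbors, so $X=\{z\}$. In case $(c)$, the same count shows that $X$ is contained in each of two disjoint cuts, a contradiction.

In case $(a)$ there is no small set, so we have a drawing in a disc with the six vertices of $K_{i-1}\cup K_i$ on the boundary. Delete the edges among these six vertices, and add the 6-cycle along the boundary. Let $e$ be the number of edges between $X$ and this cycle. Then $e\ge6$, and at least $3|X|+e/2$ edges are incident with $X$. By Euler's formula, at most $3|X|+3$ edges are incident with $X$, with equality only if all faces in the disc are triangles.

So $e=6$ and equality holds. Each boundary vertex therefore has exactly one neighbor in $X$, and consecutive boundary vertices have the same one, say $z$. Now $X-\{z\}$ has at most one neighbor, so it is empty. This proves (1).

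\medskip

It remains to deal with graphs that have at most one inner vertex. To simplify notation, we rename $H_i,K_{i-1},K_i$ as $H,K,K'$, with marked vertices $v,v'$.

\medskip

{\it Case} 1. $H$ has no inner vertex.

If $v=v'$, we take $H$ as a single bag. So assume $v\ne v'$. It is enough to find a set $Z\subseteq V(H)-\{v,v'\}$ of size two that contains $K\cap K'$ and meets every edge between $K-K'$ and $K'-K$ other than $vv'$. For then $H[K\cup Z]$ and $H[K'\cup Z]$ serve as the bags, and $H[\{v,v'\}]$ as the planar part.

If $K-\{v\}=K'-\{v'\}$, let $Z$ be this set. Otherwise $(H,K,K')$ is rigid, by $(ii)$ of Lemma~\ref{yu}. Fix a linkage. Its paths are single vertices or edges, and one of them is $vv'$. Form a digraph on the nontrivial paths, with an arc from $P$ to $Q\ne P$ if the end of $P$ in $K$ is adjacent to the end of $Q$ in $K'$. By rigidity, no directed cycle contains $vv'$.

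For each of the two paths other than $vv'$, put into $Z$ its end in $K'$ if it can be reached from $vv'$ in the digraph, and its end in $K$ otherwise. Consider the edge that gives an arc from $P$ to $Q$. If $P=vv'$ or $P$ can be reached from $vv'$, then $Q\ne vv'$ and the end of the edge on $Q$ is in $Z$. Otherwise its end on $P$ is in $Z$. So $Z$ is as required.

\medskip

{\it Case} 2. $H$ has exactly one inner vertex, say $z$.

Then $K\cap K'=\emptyset$, the vertex $z$ is adjacent to all of $K\cup K'$, and $(H,K,K')$ is rigid.

Suppose $H-z$ has no linkage. By Menger's theorem, some set $K^*$ of three vertices, including $z$, separates $K$ from $K'$. Fix a linkage in $H$, and mark the vertex of $K^*$ on its path from $v$ to $v'$. Then $H[K\cup K^*]$ and $H[K^*\cup K']$ form a chain with triples $K,K^*,K'$. Both are rigid, since a linkage in either can be completed by the fixed linkage in the other. Neither has an inner vertex. So $(H,K,K')$ is tame, by Case 1 and Lemma~\ref{glue}.

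Hence we may assume that $K=\{v,x,y\}$, $K'=\{v',x',y'\}$, and $vv',xx',yy'\in E(H)$. If $vx'\in E(H)$, then the paths $vx'$, $xzv'$, $yy'$ contradict rigidity. By symmetry, none of $vx',vy',v'x,v'y$ is an edge. So $H[K]$, $H-\{v,v'\}$, $H[K']$ are the bags of a 2-vortex along $vzv'$, and the triangle on $\{v,z,v'\}$ is the planar part. \qed

\medskip

We return to the graph $G$ and the notation of Sections 3 and 4.

\begin{lem}\label{necessity}
$(ii)$ of Theorem~\ref{main} holds.
\end{lem}

\pf Let $T:=G-M$ and $T':=G-M'$. These graphs are disjoint, and $G=F\cup T\cup T'$. If $ab\in E(G)$, we subdivide this edge in $T$ by a new vertex $e$, which will be removed at the end. Let $a=s_0,s_1,\ldots,s_k=b$ be the vertices of $N(M)\cup\{a,b\}$, in their order on $R$. By Lemma~\ref{rail}, $k\ge3$.

\begin{itemize}
\item[(1)] For $i\in[k-1]$, there is a set $K_i$ that separates $a$ from $b$ in $T$, contains $s_i$, and consists of one internal vertex of each rail of $\Theta$. Moreover, on each rail, the vertices of $K_1,\ldots,K_{k-1}$ occur in this order from $a$, possibly with repetitions.
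\end{itemize}
The first assertion follows from (A1) and Menger's theorem, applied to $T-s_i$.

For the second, let $K,K'$ be two such separating sets. Let $K''$ contain, on each rail, the one of their vertices that is nearer to $a$. We show that $K''$ also separates $a$ from $b$. Suppose a path from $a$ to $b$ avoids $K''$, and say its first vertex in $K\cup K'$ belongs to $K$. This vertex lies beyond $K'$ on its rail. Continuing from it along that rail, we reach $b$ without meeting $K'$, a contradiction.

Thus we may replace each $K_i$ by the set containing, on each rail, the vertex of $K_i\cup\cdots\cup K_{k-1}$ nearest to $a$. This set still contains $s_i$, and (1) follows.

\medskip

Mark $s_i$ in $K_i$, and let $A_i$ be the vertex set of the component of $T-K_i$ containing $a$. By (1), $A_{i-1}\subseteq A_i$ and $K_{i-1}\subseteq A_i\cup K_i$. The set $A_1-\{a\}$ has at most four neighbors in $G$, so it is empty. Similarly, $V(T)-(A_{k-1}\cup K_{k-1})=\{b\}$. For $2\le i\le k-1$, let
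$$H_i:=T[(A_i\cup K_i)-A_{i-1}].$$
Then $H_2,\ldots,H_{k-1}$ is a chain with triples $K_1,\ldots,K_{k-1}$, and its union is $T-\{a,b\}$. If $e$ exists, it belongs to every $K_i$. We claim that
\begin{itemize}
\item[(2)] $(H_i,K_{i-1},K_i)$ is tame, for $2\le i\le k-1$.
\end{itemize}
The rails of $\Theta$ give a linkage in $H_i$. Any linkage in $H_i$ extends along the rails to an $a$-$b$ theta $\Theta^*$ in $G-M$. Since $s_{i-1},s_i\in N(M)$, both vertices are ends of $\Theta^*$-$\Theta'$ paths. So by Lemma~\ref{rail} they lie on the same rail of $\Theta^*$. Hence $(H_i,K_{i-1},K_i)$ is rigid.

No inner vertex of $H_i$ is in $N(M)$, so all neighbors in $G$ of such a vertex lie in $H_i$. As $G$ is 6-connected, (2) follows from Lemma~\ref{tame}.

\medskip

Delete from $F$ the edges of $R$ and the vertices of $R$ other than $s_0,\ldots,s_k$. All that is deleted belongs to $T$. By Lemma~\ref{front}, we may apply Lemma~\ref{glue} with the remaining graph as $J$. This gives a 2-vortex from $s_1$ to $s_{k-1}$, and it places the planar parts of the $H_i$ in the disc.

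We add $T[(K_1-\{s_1\})\cup\{a\}]$ as a new first bag, and $T[(K_{k-1}-\{s_{k-1}\})\cup\{b\}]$ as a new last bag. We draw the edges $as_1$ and $s_{k-1}b$ along the boundary of the disc. Now we have a 2-vortex $L$ along a sequence $u_0\ldots u_m$ from $a$ to $b$, and the rest of $T$ is drawn in the disc.

Suppose $e$ exists. Then $e\in Z_i$ for all $i\in[m]$; let $y_i$ be the other vertex of $Z_i$, if there is one. Since $G$ is 6-connected, $L_i-e$ has no vertices other than $u_i,y_i,y_{i+1}$. So $L-e$ can be drawn without crossings in a strip along the boundary from $a$ to $b$, and the edge $ab$ can be drawn outside this strip. We enlarge the disc to include them, and redefine $L$ to be the edgeless graph on $\{a,b\}$.

None of these steps affects $R'$ or $T'$. Repeating them for $T'$ gives $L'$ and $D$. \qed

\section{The converse and the corollary}

The next lemma completes the proof of Theorem~\ref{main}. It needs no connectivity.

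\begin{lem}\label{converse}
Let $G=D\cup L\cup L'$ be as in $(ii)$ of Theorem~\ref{main}. Then $G$ has no cycle through $a,b,c,d$ in this order.
\end{lem}

\pf Suppose $C$ is such a cycle. Direct its four subpaths between $a,b,c,d$ away from $a$ and $c$, and towards $b$ and $d$. For $u\in V(D)$, let $\delta(u)$ be the outdegree of $u$ in $C\cap D$ minus its indegree in $C\cap D$. We claim that
\begin{itemize}
\item[(1)] $\delta(u_0)+\cdots+\delta(u_{i-1})\ge0$ for $i\in[m]$, and $\delta(u_0)+\cdots+\delta(u_m)=0$. The same holds for $v_0,\ldots,v_n$.
\end{itemize}
The edges of $C\cap L$ form independent directed paths, each with its ends, and no other vertex, in $\{u_0,\ldots,u_m\}$. Any such path from $\{u_0,\ldots,u_{i-1}\}$ to $\{u_i,\ldots,u_m\}$ has an internal vertex in $Z_i$. So there are at most two of them. In $C$, the outdegrees of $u_0,\ldots,u_{i-1}$ exceed their indegrees by exactly $2$ in total. This gives the inequality. The equation holds because $a$ and $b$ cancel, and each path in $C\cap L$ has both ends among the $u_i$. So we have (1).

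\medskip

Draw $D$ in a disc so that it meets the boundary only in the $u_i$ and the $v_j$. These vertices divide the boundary into {\it segments}. They also divide the edges of $C\cap D$ into directed paths between boundary vertices, which we call {\it arcs}.

For a point of the disc not on an arc, count the arcs that have this point on their left. As we travel around the boundary in a fixed direction, this count changes by $\pm\delta(u)$ at each vertex $u$, with the same sign at every vertex. After changing the sign if necessary and adding a constant, we obtain an integer function $\phi$ with these properties:
\begin{itemize}
\item $\phi$ is constant along each side of an arc, and its two values there differ by $1$,
\item $\phi=0$ on the segment between $c$ and $a$,
\item $\phi=\delta(u_0)+\cdots+\delta(u_{i-1})$ on the segment between $u_{i-1}$ and $u_i$, and
\item $\phi=-\delta(v_0)-\cdots-\delta(v_{j-1})$ on the segment between $v_{j-1}$ and $v_j$.
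\end{itemize}
By (1), $\phi=0$ on the segment between $b$ and $d$, and
\begin{itemize}
\item[(2)] $\phi\ge0$ on both segments at each $u_i$, and $\phi\le0$ on both segments at each $v_j$.
\end{itemize}
Call the edges of an arc {\it positive} if $\phi\ge0$ on both of its sides, and {\it negative} otherwise. Call the edges of $C\cap L$ positive, and those of $C\cap L'$ negative. Then
\begin{itemize}
\item[(3)] the two edges of $C$ at any vertex $u\notin\{a,b,c,d\}$ have the same sign.
\end{itemize}
This is clear unless $u$ is an end of an arc. Suppose $u$ is an end of two arcs. One enters $u$ and the other leaves it, so $\phi$ takes the same two values beside both. Now suppose $u$ is an end of just one arc. The values of $\phi$ beside that arc are its values on the two segments at $u$. By (2), the arc is positive if $u\in V(L)$ and negative if $u\in V(L')$. This proves (3).

\medskip

All arcs at $a$ leave $a$. So $\phi$ changes monotonically as we turn around $a$ from one segment to the other. By (2), both edges of $C$ at $a$ are positive. In the same way, both edges of $C$ at $d$ are negative. The directed subpath of $C$ from $a$ to $d$ now contradicts (3). \qed

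\medskip

\noindent{\it Proof of Corollary~\ref{degree}.} Let $G$ be 6-connected and not 4-ordered, and write $G=D\cup L\cup L'$ as in Theorem~\ref{main}. Suppose no set of one or two vertices has exactly six neighbors. Then $G$ has minimum degree at least $7$.

Put $Z_0=Z_{m+1}=\emptyset$. By 6-connectedness, $V(L_i)\subseteq\{u_i\}\cup Z_i\cup Z_{i+1}$ for all $i$. For $i\in[m]$, the set $Z_i-(Z_{i-1}\cup Z_{i+1})$ has at most two vertices, and its neighbors lie in $\{u_{i-1},u_i\}\cup Z_{i-1}\cup Z_{i+1}$. If it were nonempty, it would have exactly six neighbors. So it is empty.

Thus each vertex of $L-V(D)$ lies in $\ell\ge2$ of the sets $Z_i$, and it has at most $\ell+1\le3\ell/2$ neighbors in $D$. Since $|Z_1|+\cdots+|Z_m|\le2m$, at most $3m$ edges join $D$ to $L-V(D)$. Likewise, at most $3n$ edges join $D$ to $L'-V(D)$.

Let $h:=m+n+2$. By Euler's formula for a graph drawn in a disc with $h$ vertices on the boundary,
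$$7|V(D)|-3(h-2)\le 2|E(D)|\le 6|V(D)|-2h-6.$$
Hence $|V(D)|+12\le h$, a contradiction.

Finally, in a graph of minimum degree at least $8$, every set of one or two vertices has at least seven neighbors. \qed

\end{document}
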